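\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\per}{\operatorname{per}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remarks}[definition]{Remarks}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{known_results}[definition]{Known Results}

\numberwithin{equation}{section}

\begin{document}

\title[A pointwise inequality and the peripheral spectrum]{A pointwise inequality and the peripheral spectrum of positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

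\begin{abstract}
	Let $T$ be a positive operator with spectral radius $1$ on a complex Banach lattice, and let $z$ be an eigenvector for a unimodular eigenvalue $\lambda$. Gl\"uck proved that all integer powers of $\lambda$ are spectral values of $T$ if $\|R(r,T)|z|\|$ grows at the slowest or at the fastest possible rate along a sequence $r \downarrow 1$. We give a short direct proof. A Jensen type inequality and the resolvent identity yield one estimate with two parameters, and the two cases follow by letting one or the other parameter tend to $1$. The same estimate, iterated, gives Gl\"uck's theorem on quadratic resolvent growth. We also give an elementary proof of Dobrick's recent theorem that no growth condition is needed.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A basic theme of Perron--Frobenius theory is that positivity forces symmetries on the spectrum. Let $T$ be a positive operator on a complex Banach lattice $E$, normalised to have spectral radius $r(T) = 1$. Its \emph{peripheral spectrum} $\sigma_{\per}(T)$ is the part of the spectrum $\sigma(T)$ on the unit circle, and this set is called \emph{cyclic} if it contains all integer powers of each of its elements. Lotz \cite{Lotz1968} and Krieger \cite{Krieger1969} established cyclicity under growth conditions on the resolvent $R(r,T) := (r-T)^{-1}$. Whether such conditions are needed remained open until Dobrick \cite{Dobrick2026} removed them in 2026.

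The subject of this article is the following theorem of Gl\"uck \cite[Theorem~1.1]{Gluck2018}, in which the growth condition concerns a single eigenvector.

\begin{theorem} \label{thm:main}
	Let $T$ be a positive operator with $r(T) = 1$ on a complex Banach lattice $E$. Let $Tz = \lambda z$, where $|\lambda| = 1$ and $\|z\| = 1$, and let $1 < r_n \downarrow 1$.
	\begin{itemize}
		\item[(a)] For all $n$ we have $\frac{1}{r_n-1} \le \|R(r_n,T)|z|\| \le \|R(r_n,T)\|$.
		\item[(b)] If $\|R(r_n,T)|z|\| \sim \frac{1}{r_n-1}$, then $\lambda^k \in \sigma(T)$ for every $k \in \bbZ$.
		\item[(c)] If $\|R(r_n,T)|z|\| \sim \|R(r_n,T)\|$, then $\lambda^k \in \sigma(T)$ for every $k \in \bbZ$.
	\end{itemize}
\end{theorem}

The earlier proofs pass to another Banach lattice, where an exact eigenvalue equation or an exact symmetry is available. We stay in $E$ and estimate an error instead. The natural candidate for an eigenvector for $\lambda^k$ is the vector $w$ which has the modulus of $z$ and $k$ times its argument. We show that
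\begin{align*}
	|Tw - \lambda^k w| \le |k^2-1| \, \big(T|z| - |z|\big).
\end{align*}
Applying two resolvents to this inequality gives both (b) and (c). The proof needs no bidual, quotient space, ultrapower or subharmonic function, and no earlier cyclicity result.

Section~\ref{section:known} describes the earlier proofs. Section~\ref{section:eigenvectors} contains the entire proof of Theorem~\ref{thm:main}. The last two sections are supplements. In Section~\ref{section:resolvent} we obtain the second main result of \cite{Gluck2018} from the same computation, and in Section~\ref{section:general} we give an independent, elementary proof of Dobrick's theorem. All cyclicity statements in this article are known; our contribution lies in the proofs.

Let us fix the notation and list the standard facts that we use. We write $\bbT$ for the unit circle and $\calL(E)$ for the bounded linear operators on $E$. The relation $a_n \sim b_n$ means that $a_n = O(b_n)$ and $b_n = O(a_n)$. A positive operator $T$ commutes with $\re$ and $\im$ and satisfies $|Ty| \le T|y|$ for all $y \in E$. For $0 < x \in E$, \emph{Kakutani's theorem} identifies the principal ideal $E_x := \{y \in E \mid |y| \le ax \text{ for some } a > 0\}$ with a space $C(K;\bbC)$, where $K$ is a compact Hausdorff space. Under this identification $x$ becomes the constant function $1$, and order, modulus, real and imaginary parts are computed pointwise \cite[Sections~II.7 and~II.11]{Schaefer1974}. If $T$ is positive and $r(T) = 1$, then the Neumann series shows that $R(r,T) \ge 0$ and
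\begin{align} \label{eq:neumann}
	|R(r\mu,T)y| \le R(r,T)|y| \qquad (r > 1, \ \mu \in \bbT, \ y \in E).
\end{align}
Moreover, the resolvent identity gives
\begin{align} \label{eq:resolvent-identity}
	R(r,T)R(s,T) = \frac{R(r,T) - R(s,T)}{s-r} \le \frac{R(\min\{r,s\},T)}{|r-s|} \qquad (r,s > 1, \ r \not= s).
\end{align}

\section{What is known about the proofs?} \label{section:known}

Assertion (a) of Theorem~\ref{thm:main} is immediate from \eqref{eq:neumann}. The known proofs of (b) and (c) rest on the following results, none of which we are going to use.

\begin{known_results} \label{known}
	Let $T$ be a positive operator with $r(T) = 1$ on a complex Banach lattice, let $\lambda \in \sigma_{\per}(T)$ and $k \in \bbZ$.
	\begin{itemize}
		\item[(a)] If $Tz = \lambda z \not= 0$ and $T|z| = |z|$, then $\lambda^k$ is an eigenvalue of $T$.
		\item[(b)] If $Tz = \lambda z \not= 0$ and $|z| \le x = Tx$ for some $x$, then $\lambda^k \in \sigma(T)$.
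		\item[(c)] We have $\lambda^k \in \sigma(T)$ without further assumptions.
	\end{itemize}
\end{known_results}

Result (a) is classical; see Rota \cite{Rota1961} and \cite[Proposition~V.4.2]{Schaefer1974}. Its proof uses the same vector $w$ as ours. Result (b) is contained in \cite[Proposition~3.1]{Gluck2018}, where it is deduced from \cite[Theorem~3.2]{Gluck2016}; Gl\"uck points out that \cite[Satz~2.2.2]{Krieger1969} could be used instead. The proof in \cite{Gluck2016} takes weak${}^*$ limits of powers of the operator along an ultrafilter, shows that the fixed space of the limit is a Banach lattice with a new modulus, and applies the classical result there.

The two proofs of Theorem~\ref{thm:main} in \cite{Gluck2018} are reductions to these results. The first uses the bidual for part (b) and a quotient of $E$ for part (c). The second uses two different quotients of $\ell^\infty(\bbN;E)$. In both, the spectral information is then transferred back to $E$.

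Result (c) is Dobrick's theorem \cite[Theorem~1.2]{Dobrick2026}. He derives a spectral domination theorem from Vesentini's theorem on the subharmonicity of the spectral radius \cite{Vesentini1968}. In the bidual of an ultrapower he then constructs positive minorants of $T$ which are asymptotically similar to their multiples by $\lambda$, and a second ultrapower makes this similarity exact.

\section{Growth rates for eigenvectors} \label{section:eigenvectors}

We begin with a quantitative form of Known Result~\ref{known}(a). As in the usual proof of Jensen's inequality, we compare a function with its tangent and choose the point of tangency after applying the operator.

\begin{lemma} \label{lem:inequality}
	Let $T$ be a positive operator on a complex Banach lattice $E$, and let $Tz = \lambda z$ with $\lambda \in \bbT$ and $z \not= 0$. Let $k \in \bbZ$ and $c := |k^2-1|$. Then there is $w \in E$ such that
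	\begin{align*}
		|w| = |z| \qquad \text{and} \qquad |Tw - \lambda^k w| \le c \, \big(T|z| - |z|\big).
	\end{align*}
	\begin{proof}
		Define the continuous function $h: \bbC \to \bbC$ by $h(\rho e^{i\theta}) := \rho e^{ik\theta}$ for $\rho \ge 0$. For $|\theta| \le \pi$ we have
		\begin{align*}
			|e^{ik\theta} - \cos\theta - ik\sin\theta| = \Big| (1-k^2) \int_0^\theta \sin(\theta-t) \, e^{ikt} \, dt \Big| \le c \, (1 - \cos\theta).
		\end{align*}
		Multiplying by $\rho$, we obtain
		\begin{align} \label{eq:scalar}
			|h(\xi) - \re \xi - ik \im \xi| \le c \, (|\xi| - \re \xi) \qquad (\xi \in \bbC).
		\end{align}

		Identify the principal ideal generated by $T|z|$ with $C(K;\bbC)$. It contains $z$, since $|z| = |Tz| \le T|z|$. Put $w := h \circ z$. Then $|w| = |z|$, and $Tw$ also belongs to $C(K;\bbC)$ because $|Tw| \le T|z|$. For each constant $b \in \bbT$, inequality \eqref{eq:scalar}, applied to the values of $bz$, gives
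		\begin{align*}
			|b^k w - \re(bz) - ik \im(bz)| \le c \, \big(|z| - \re(bz)\big).
		\end{align*}
		We apply the positive operator $T$ and get
		\begin{align*}
			|b^k Tw - \re(b\lambda z) - ik \im(b\lambda z)| \le c \, \big(T|z| - \re(b\lambda z)\big).
		\end{align*}
		Given $t \in K$, choose $b \in \bbT$ with $b\lambda z(t) = |z(t)|$. Then also $b^k\lambda^k w(t) = |z(t)|$, so at the point $t$ the last inequality reads
		\begin{align*}
			|b^k (Tw)(t) - b^k \lambda^k w(t)| \le c \, \big((T|z|)(t) - |z(t)|\big).
		\end{align*}
		As $|b^k| = 1$ and $t$ is arbitrary, this is the assertion.
	\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Write $N(r) := \|R(r,T)|z|\|$ for $r > 1$.

	(a) By \eqref{eq:neumann} we have $\frac{1}{r-1} = \|R(r\lambda,T)z\| \le N(r) \le \|R(r,T)\|$.

	For (b) and (c), suppose that $\mu := \lambda^k \notin \sigma(T)$ for some $k \in \bbZ$. Then $M := \sup_{s > 1} \|R(s\mu,T)\|$ is finite. Take $c$ and $w$ from Lemma~\ref{lem:inequality}. For $s > 1$, the lemma and \eqref{eq:neumann} yield
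	\begin{equation} \label{eq:one-step}
	\begin{split}
		|w - (s-1)\mu R(s\mu,T)w| & = |R(s\mu,T)(\mu w - Tw)| \\
		& \le c \, R(s,T)\big(T|z| - |z|\big) = c \, \big((s-1)R(s,T)|z| - |z|\big).
	\end{split}
	\end{equation}
	Since $|w| = |z|$, it follows that
	\begin{align*}
		(1+c)|z| \le c \, (s-1)R(s,T)|z| + (s-1)|R(s\mu,T)w|.
	\end{align*}
	Apply $R(r,T)$, use \eqref{eq:resolvent-identity} and take norms. For all distinct $r,s > 1$ this gives
	\begin{align} \label{eq:master}
		(1+c) N(r) \le c \, \frac{s-1}{|r-s|} \, N(\min\{r,s\}) + M (s-1) \|R(r,T)\|.
	\end{align}

	(b) Here $\alpha := \limsup_n (r_n-1)N(r_n)$ lies in $[1,\infty)$. Fix $r$ in \eqref{eq:master} and let $s = r_n \to 1$. We obtain $(1+c)(r-1)N(r) \le c\alpha$ for every $r > 1$. Hence $(1+c)\alpha \le c\alpha$, a contradiction.

	(c) Here $\beta := \limsup_n N(r_n)/\|R(r_n,T)\|$ lies in $(0,1]$. Fix $s$ in \eqref{eq:master}, divide by $\|R(r,T)\|$ and let $r = r_n \to 1$. We obtain $(1+c)\beta \le c\beta + M(s-1)$ for every $s > 1$. Hence $(1+c)\beta \le c\beta$, a contradiction.
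\end{proof}

\begin{remarks}
	(a) Gl\"uck draws attention to a similarity between his arguments for (b) and (c). Estimate \eqref{eq:master} accounts for it: the two assertions correspond to the two orders in which $r$ and $s$ can tend to $1$.

	(b) Inequality \eqref{eq:scalar} is a relative of the familiar bound $1 - \cos k\theta \le k^2(1-\cos\theta)$ from the theory of characteristic functions. We do not know an earlier source for Lemma~\ref{lem:inequality}.
\end{remarks}

\section{Subexponential resolvent growth} \label{section:resolvent}

The second main result of Gl\"uck's paper \cite[Theorem~4.1]{Gluck2018} states that all integer powers of $\lambda \in \sigma_{\per}(T)$ belong to $\sigma(T)$ if $\|R(r_n\lambda,T)\| \sim \frac{1}{r_n-1}$ and $\|R(r_n,T)\| = O\big(\frac{1}{(r_n-1)^2}\big)$ for a sequence $1 < r_n \downarrow 1$. By iterating \eqref{eq:one-step} we can drop the first condition and weaken the second.

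\begin{theorem} \label{thm:subexponential}
	Let $T$ be a positive operator with $r(T) = 1$ on a complex Banach lattice $E$. If $\liminf_{r \downarrow 1} (r-1) \log \|R(r,T)\| = 0$, then $\sigma_{\per}(T)$ is cyclic.
	\begin{proof}
		Suppose that $\lambda \in \sigma_{\per}(T)$ and $\mu := \lambda^k \notin \sigma(T)$. Passing to an ultrapower of $E$ preserves positivity, the spectrum and the norm of the resolvent, and it turns peripheral spectral values into eigenvalues \cite[Section~V.1]{Schaefer1974}. So we may assume that $Tz = \lambda z$ with $\|z\| = 1$, and we use the notation of the preceding proof.

		Fix $s > 1$ with $M(s-1) \le e^{-1}$, and put $P := (s-1)R(s,T)$ and $Q := (s-1)\mu R(s\mu,T)$. By \eqref{eq:one-step} and \eqref{eq:neumann},
		\begin{align*}
			|Q^jw - Q^{j+1}w| \le c \, \big(P^{j+1}|z| - P^j|z|\big) \qquad (j \ge 0).
		\end{align*}
		Summing over $j < m$ gives $(1+c)|z| \le cP^m|z| + |Q^mw|$. For $1 < r < s$ we apply $R(r,T)$ and use \eqref{eq:resolvent-identity} $m$ times to obtain
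		\begin{align*}
			(1+c) N(r) \le c \, \Big(\frac{s-1}{s-r}\Big)^m N(r) + e^{-m} \|R(r,T)\|.
		\end{align*}
		Choose $\delta > 0$ with $c\,e^{\delta/(s-1)} < c + \frac12$ and let $m := \lceil \delta/(r-1) \rceil$. Then $(\frac{s-1}{s-r})^m \to e^{\delta/(s-1)}$ as $r \downarrow 1$. For all $r$ close to $1$ we thus have $\|R(r,T)\| \ge \frac12 e^m N(r) \ge e^{\delta/(r-1)}$, contrary to the assumption.
	\end{proof}
\end{theorem}

\section{Cyclicity without growth conditions} \label{section:general}

This section is independent of the two preceding ones. Its purpose is an elementary proof of the following result from \cite{Dobrick2026}.

\begin{theorem}[Dobrick] \label{thm:general}
	Every positive operator $T$ with $r(T) = 1$ on a complex Banach lattice $E$ has cyclic peripheral spectrum.
\end{theorem}

The strategy is due to Dobrick: one conjugates $T$ with the phase of a vector, forms an analytic family of operators dominated by $T$, and applies a maximum principle after averaging with the identity. We let the phase take only finitely many values, so that the family can be written down as a block matrix. The mean value formula then replaces Vesentini's theorem, by the classical device of multiplying rotated copies of an analytic function. The resulting bounds are uniform, so no ultrapower is needed.

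Call $U \in \calL(E)$ a \emph{step operator} if $U = \sum_{i=1}^l \alpha_i P_i$, where $\alpha_i \in \bbT$ and the $P_i$ are band projections with sum $I$ and with $P_iP_j = 0$ for $i \not= j$. Then $U$ is invertible and $|Ux| = |x|$ for all $x$. Call $z \in E$ a \emph{step vector} if $z = U|z|$ for such a $U$. We need a version of Freudenthal's spectral theorem.

\begin{lemma} \label{lem:step}
	In an order complete complex Banach lattice $E$ the step vectors are dense.
	\begin{proof}
		Let $0 \not= y \in E$ and $\eta > 0$. Identify $E_{|y|}$ with $C(K;\bbC)$, so that $|y| = 1$ on $K$. As this ideal is order complete, $K$ is extremally disconnected \cite[Section~II.7]{Schaefer1974}. Hence $K$ can be partitioned into clopen sets $K_1,\dots,K_l$ such that $|y - \alpha_i| \le \eta$ on $K_i$ for suitable $\alpha_i \in \bbT$. For $i < l$ let $P_i$ be the projection onto the band generated by the indicator function of $K_i$, and let $P_l := I - \sum_{i<l} P_i$. Then $z := \sum_i \alpha_i P_i|y|$ is a step vector with $|y - z| \le \eta|y|$.
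	\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
	Passing to the adjoint, we may assume that $E$ is order complete. Suppose that $\lambda \in \sigma_{\per}(T)$ and $\mu := \lambda^k \notin \sigma(T)$. Put
	\begin{align*}
		A := \tfrac12(I + \overline{\mu}T) \qquad \text{and} \qquad B := \tfrac12(I+T).
	\end{align*}
	Then $r(A) < 1$ and $r(B) \le 1$. Choose $m \in \bbN$ and $\varepsilon > 0$ such that $\|X^m\| \le \frac12$ for all $X \in \calL(E)$ with $\|X - A\| \le \varepsilon\|T\|$.

	\emph{Step 1. A family of scalar functions.} Choose $a \in (0,1)$ such that $|\zeta^k - 1| \le \varepsilon$ for all $\zeta \in \bbT$ with $\re \zeta > a$. The map $\varphi(\xi) := \frac{a-\xi}{1-a\xi}$ is an involution of the closed unit disk. For $|\omega| \le 1$ and $\zeta \in \bbT$ define
	\begin{align*}
		f_\omega(\zeta) :=
		\begin{cases}
			1 & \text{if } \re \zeta > a, \\
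			\varphi\big(\omega \, \varphi(\zeta^k)\big) & \text{if } \re \zeta \le a.
		\end{cases}
	\end{align*}
	Then $|f_\omega| \le 1$ and $f_0(\zeta) \ge \max\{0,\re\zeta\}$. Moreover, $f_1(\zeta) = \zeta^k$ if $\re \zeta \le a$. Since $\varphi$ is uniformly continuous on the disk, there is $p \in \bbN$ such that $|f_\omega(\zeta) - \zeta^k| \le \varepsilon$ for all $\zeta \in \bbT$ and all $\omega$ in the arc $\Gamma := \{e^{i\theta} \mid |\theta| \le \pi/p\}$. As $r(B) \le 1$, we can choose $n \in \bbN$ with $2^{-n}\|B^{mn}\|^{p-1} \le \frac12$. Set $q := mnp$.

	\emph{Step 2. A family of operators.} Let $z = U|z|$ be any step vector of norm $1$, with $U = \sum_i \alpha_i P_i$. For bounded $f: \bbT \to \bbC$ put
	\begin{align*}
		T[f] := \sum_{i,j} f(\overline{\lambda} \, \overline{\alpha_i} \, \alpha_j) \, P_i T P_j.
	\end{align*}
	This operator is linear in $f$, it is positive if $f \ge 0$, and $|T[f]x| \le \|f\|_\infty T|x|$ for all $x$. Furthermore $T[\zeta^k] = \overline{\mu} \, U^{-k}TU^k$ and $T[\zeta] = \overline{\lambda} \, U^{-1}TU$.

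	Let $S(\omega) := \frac12(I + T[f_\omega])$. For $|\omega| \le 1$ we have $|S(\omega)x| \le B|x|$, and hence $\|S(\omega)^j\| \le \|B^j\|$ for all $j \ge 0$. For $\omega \in \Gamma$ we have $\|U^kS(\omega)U^{-k} - A\| \le \varepsilon\|T\|$, and hence $\|S(\omega)^m\| \le \frac12$.

	\emph{Step 3. We show that $\|S(0)^q\| \le \frac12$.} The function
	\begin{align*}
		G(\omega) := \prod_{j=1}^{p} S(e^{2\pi i j/p}\omega)^{mn}
	\end{align*}
	is analytic on a neighbourhood of the closed unit disk, and $G(0) = S(0)^q$. For $\omega \in \bbT$, at least one of the points $e^{2\pi i j/p}\omega$ lies in $\Gamma$, so $\|G(\omega)\| \le 2^{-n}\|B^{mn}\|^{p-1} \le \frac12$. The claim follows because $G(0)$ is the mean of $G$ over $\bbT$.

	\emph{Step 4. Conclusion.} Put $y := |Tz - \lambda z|$. Since $f_0(\zeta) \ge \re\zeta$,
	\begin{align*}
		T[f_0]|z| \ge \re\big(T[\zeta]|z|\big) = \re\big(\overline{\lambda} \, U^{-1}Tz\big) \ge |z| - y.
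	\end{align*}
	Thus $S(0)|z| \ge |z| - y$. As $S(0)$ is positive, iteration gives $|z| \le S(0)^q|z| + \sum_{j<q} S(0)^j y$, and therefore
	\begin{align*}
		1 \le \frac12 + \|Tz - \lambda z\| \sum_{j=0}^{q-1} \|B^j\|.
	\end{align*}
	Here $q$ does not depend on $z$. But $\lambda$ is a boundary point of $\sigma(T)$ and hence an approximate eigenvalue. By Lemma~\ref{lem:step} there are step vectors $z$ of norm $1$ for which $\|Tz - \lambda z\|$ is arbitrarily small, a contradiction.
\end{proof}

\end{document}
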